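# Sample-to-sample fluctuations of the midpoint distribution of stationary directed polymers: exact result through Baxter operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder average of the midpoint probability density of the stationary continuum directed polymer is known exactly. We determine the full law of that density, at any point and for any polymer length. We obtain it jointly with the quenched cumulative distribution function and the free energy, in terms of Fredholm minors. The key step is a single Fredholm determinant for three partition functions in the same environment, derived from exchange relations for Baxter operators in the Log-Gamma polymer. At large length $t$, the probability that the density at $(2t^2)^{1/3}y$ exceeds $s$ is asymptotic to $(2t^2)^{-1/3}f_{\rm KPZ}(y)\int_s^\infty 2e^{-2q}K_0(2q)\,dq/q$.

## I. Introduction

The continuum directed polymer (DP) in $1+1$ dimensions is a basic model of a disordered system, and its free energy solves the Kardar–Parisi–Zhang (KPZ) equation. The one-point law of that free energy is known at all times for the droplet [1] and stationary [2,3] initial conditions, and for their spiked generalizations [4].

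Less is known about the paths. Maes and Thiery [5] identified the disorder-averaged midpoint density of the stationary DP with the two-point function of the Burgers field. This gives an explicit formula whose scaling limit is the function $f_{\rm KPZ}$ of Prähofer and Spohn [6]. For rigorous versions of the identification see [7,8]. At zero temperature, the joint law of the position and the energy of the optimal path is available in several geometries [9,10].

At positive temperature the average is a poor description of a given sample. Das and Zhu [11] proved that the quenched density of a long polymer concentrates around a random point, with a profile given by a Bessel process; see also [12]. The density at a fixed point is a ratio of correlated partition functions, so its law cannot be read from one-point formulas. Two-point contour integrals exist on the lattice [13], and a Brownian initial condition with a step was treated at large time by replicas [14]. To our knowledge, the law of the quenched density at finite length has not been computed.

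In this paper we compute that law and its large-length asymptotics. We split the partition function according to the side on which the path passes the observation point. We then show that a suitable random linear combination of the pieces has a determinantal Laplace transform. Its two free parameters are enough to recover the joint law of the pieces.

We use the Whittaker description of the Log-Gamma polymer [15,16], the Baxter operators of [17], and a variant of a determinant identity of [18]. The use of gamma-distributed coefficients was suggested by the recursion of the Strict-Weak polymer [19]. The stationary case is reached by merging two drifts, as in [2,3].

Section II states the results. Section III proves the lattice formula, and Section IV derives the results for the continuum DP.

## II. Setting and overview of results

### A. Model and units

We use the units of [5]. The partition function solves $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z-\xi\mathcal Z$ in the Itô sense, with $\xi$ a unit white noise. The initial condition is $e^{-B_\mu(x)}$, where $B_\mu$ is a two-sided Brownian motion with drift $\mu$. Point-to-point partition functions are written $\mathcal Z(s,y;t,x)$, and $\langle\cdot\rangle$ is the average over all randomness.

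For a polymer ending at $(t_1,x_1)$, the quenched density at $(t',x')$ is
$$q=\mathcal Z(t',x')\,\mathcal Z(t',x';t_1,x_1)/\mathcal Z(t_1,x_1).$$
Let $F$ be the quenched probability of passing to the right of $(t',x')$. The quantity studied in [5] is $\langle q\rangle$.

Put $t=t_1-t'$, $v=(x_1-x')/t-\mu$ and $G(y)=e^{t/24}\mathcal Z(0,y;t,0)$. With an independent standard two-sided Brownian motion $B$ and drifts $a\le b$, define
$$Z_0=G(0),\qquad Z_+=\int_0^\infty e^{B(y)+ay}G(y)\,dy,\qquad Z_-=\int_{-\infty}^0e^{B(y)+by}G(y)\,dy,\qquad Z=Z_++Z_- .$$
For $a=b=v$, stationarity [20] and the statistical tilt symmetry give, in law,
$$\Big(q,\;F,\;\ln\frac{\mathcal Z(t_1,x_1)}{\mathcal Z(t',x')}\Big)=\Big(\frac{Z_0}{Z},\;\frac{Z_+}{Z},\;\ln Z-\frac t{24}-\frac{(x_1-x')^2}{2t}\Big).$$

We need one a priori estimate. By [21], $\mathbb P(\ln G(0)\le-st^{1/3})\le Ce^{-cs^2}$ for $s\ge0$ and $t\ge t_0>0$. Also $G(y)$ has the law of $e^{-y^2/2t}G(0)$, and Jensen's inequality gives $\ln Z_+\ge\int_0^1(B(y)+ay+\ln G(y))\,dy$. Hence, uniformly for bounded $a$ and $t\ge t_0$,
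$$\mathbb P(\ln Z_+\le-st^{1/3})\le Ce^{-cs^2}.\tag{1}$$

**Notation for determinants.** The contours $\mathcal C_\pm$ are graphs over the imaginary axis, oriented upward and vertical outside a compact set. The contour $\mathcal C_+$ lies to the right of $\mathcal C_-$, at horizontal distance less than $1$. With $S(z)=\pi/\sin\pi z$, we attach to a function $g$ the kernel and Fredholm determinant
$$J(w,w')=\int_{\mathcal C_+}\frac{dz}{2\pi i}\frac{S(w-z)\,g(z)}{z-w'},\qquad D[g]=\sum_{k\ge0}\frac1{k!}\int_{\mathcal C_-^k}\det[J(w_i,w_j)]_{i,j=1}^k\prod_{i=1}^k\frac{dw_i}{2\pi i\,g(w_i)} .$$
The first minor $D_p[g]$ is the same series with the determinants taken over $0\le i,j\le k$, where $w_0=p$. We also write $P_\pm=1/(1+uZ_\pm)$ for $u>0$.

### B. Law of the midpoint density: arbitrary times

Here $a=b=v$. For integers $m,n\ge1$ set
$$\Pi_{m,n}(z)=\frac{\prod_{k=1}^{m-1}(1+z/k)}{\prod_{k=1}^{n-1}(1-z/k)},\qquad g_{m,n}(z)=u^z\,e^{t((z+v)^3-v^3)/6}\,\Pi_{m,n}(z),$$
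and $\Xi_{m,n}(u)=-D_0[g_{m,n}]$. Both contours cross the real axis in $(-1,0)$, and they go to infinity on opposite sides of the line ${\rm Re}\,z=-v$.

**Result 1.** *For all $t,u>0$, $v\in\mathbb R$ and $m,n\ge1$,*
$$\big\langle e^{-uZ_0}\,\Phi_{m,n}\big\rangle=\Xi_{m,n}(u),\qquad \Phi_{m,n}=\frac{\Gamma(m)\Gamma(n)}{\Gamma(m+n)}P_+^mP_-^n\;{}_2F_1(m,n;m+n;P_+P_-).\tag2$$

For example, $\Phi_{1,1}=-\ln(1-P_+P_-)$. To invert (2), write $\Delta f_{m,n}=f_{m,n}-f_{m+1,n}-f_{m,n+1}+f_{m+1,n+1}$. For $\alpha,\beta\in(0,1)$ and $\kappa\in\mathbb R$, let
$$\Lambda=\frac{(1-\alpha)(1-\beta)}{\alpha F+\beta(1-F)},\qquad L_\kappa(\alpha,\beta)=\big\langle(\Lambda/Z)^{i\kappa}e^{-\Lambda q}\big\rangle .$$

**Result 2.** *For all $m,n\ge1$,*
$$\int_0^1\!\!\int_0^1\alpha^{m-1}\beta^{n-1}L_\kappa(\alpha,\beta)\,d\alpha\,d\beta=M_{m,n}(\kappa):=\int_0^\infty u^{i\kappa}\,\Delta\Xi_{m,n}(u)\,\frac{du}u.\tag3$$
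*Consequently, with $j=\lfloor\alpha k\rfloor$ and $l=\lfloor\beta k\rfloor$,*
$$L_\kappa(\alpha,\beta)=\lim_{k\to\infty}(k+1)^2\binom kj\binom kl\sum_{j',l'\ge0}(-1)^{j'+l'}\binom{k-j}{j'}\binom{k-l}{l'}M_{j+j'+1,\,l+l'+1}(\kappa).\tag4$$
*These formulas determine the joint law of $(q,F,Z)$. In particular, the Laplace transform of the quenched midpoint density is*
$$\langle e^{-\lambda q}\rangle=L_0(\alpha,\alpha),\qquad\lambda=(1-\alpha)^2/\alpha .$$

### C. Law of the midpoint density: large-time limit

**Result 3.** *Fix $y\in\mathbb R$ and take $vt=(2t^2)^{1/3}y$. For all $\alpha,\beta\in(0,1)$ and $s>0$,*
$$\lim_{t\to\infty}(2t^2)^{1/3}\big\langle1-e^{-\Lambda q}\big\rangle=f_{\rm KPZ}(y)\,\ln\alpha\,\ln\beta,\tag5$$
$$\lim_{t\to\infty}(2t^2)^{1/3}\,\mathbb P(q>s)=f_{\rm KPZ}(y)\int_s^\infty2e^{-2q}K_0(2q)\,\frac{dq}q .\tag6$$

No averaging over $y$ is involved. Since $\int_0^\infty2e^{-2q}K_0(2q)\,dq=1$, the limiting measure has first moment $f_{\rm KPZ}(y)$, which is the value found in [5] for the mean.

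**Remark.** The shape $e^{-x}K_0(x)/x$ is known from the local time of a particle in a static Brownian potential [22]. Its appearance here fits the localization picture of [11].

### D. Two different drifts

Result 1 is a limit of the following statement. Let $r=b-a>0$ and $s_\pm>0$, and put
$$a'=a-s_+,\qquad b'=b+s_-,\qquad R=r+s_++s_- .$$
Throughout, $\mathsf g_s$ denotes a Gamma variable of shape $s$, and distinct ones are independent. Draw an integer $k\ge0$ with weight proportional to $(s_+)_k(s_-)_k/(k!\,(R)_k)$, and then set $\chi_\pm=\mathsf g_{s_\pm+k}$. Averaging over $\chi_\pm$ only,
$$\big\langle e^{-u(\chi_+Z_++\chi_-Z_-)}\big\rangle_\chi=P_+^{s_+}P_-^{s_-}\,\frac{{}_2F_1(s_+,s_-;R;P_+P_-)}{{}_2F_1(s_+,s_-;R;1)}.\tag7$$

**Result 4.** *Let the contours cross the real axis between $a$ and $b$, and go to infinity on opposite sides of the imaginary axis. Then*
$$\big\langle e^{-u(Z_0+\chi_+Z_++\chi_-Z_-)}\big\rangle=D[g],\qquad g(z)=u^ze^{tz^3/6}\,\frac{\Gamma(b-z)\,\Gamma(z-a')}{\Gamma(z-a)\,\Gamma(b'-z)}.\tag8$$

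**Remark.** The determinant of [3] corresponds to omitting the two factors that contain $a'$ and $b'$. It involves only the sum $Z_++Z_-$. The two new factors separate $Z_0$, $Z_+$ and $Z_-$.

## III. Three adjacent partition functions of the Log-Gamma polymer

### A. Setting

Take $N\ge2$ rows with parameters $a_1,\dots,a_N=a$, and $N+1$ columns with parameters $b_1,\dots,b_{N+1}=b$. The site $(i,j)$ carries the weight $1/\mathsf g_{b_i-a_j}$. Let $Y_0,Y_+,Y_-$ be the partition functions from $(1,1)$ to $(N,N-1)$, $(N,N)$ and $(N+1,N-1)$ respectively. Define
$$f(z)=u^z\frac{\Gamma(z-a')}{\Gamma(b'-z)}\prod_{i=1}^{N+1}\Gamma(b_i-z),\qquad g_N(z)=\frac{f(z)}{\prod_{j=1}^N\Gamma(z-a_j)} .$$

**Proposition.** *Let $0<\delta<1/4$ and $\delta(2N-1)\ge3$, and suppose $a_j<c-\delta<c+\delta<b_i$ for all $i,j$. With $\mathcal C_\pm=c\pm\delta+i\mathbb R$,*
$$\big\langle e^{-u(Y_0+\chi_+Y_++\chi_-Y_-)}\big\rangle=D[g_N].\tag9$$

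Stirling's formula gives, on these lines and locally uniformly in complex parameters,
$$|S(w-z)\,g_N(z)/g_N(w)|\le C(1+|w|)^{-2\delta(2N-1)}e^{-|{\rm Im}(z-w)|}.\tag{10}$$
By Hadamard's inequality, the right side of (9) is therefore analytic in $(a_j,b_i,s_\pm)$. The left side is real-analytic as well: the weights form an exponential family, and the series in (7) converges absolutely at $1$. Both sides are invariant under a common translation of $c$, the $a_j$ and the $b_i$. So it suffices to prove (9) on the open set
$$c=\tfrac12,\qquad a_j\in(0,\tfrac12-\delta)\ \text{distinct},\qquad b_i>\tfrac12+\delta,\qquad s_+>\textstyle\sum_ja_j .\tag{11}$$
There $a'<0$.

In Secs. III A–C, the letters $x,y,z,w$ denote vectors with positive entries. We write $|x|=\prod x_i$, and $dx$ means $\prod dx_i/x_i$. For $x\in\mathbb R_+^k$ and $y\in\mathbb R_+^l$ with $l\in\{k,k-1\}$, let
$$T_\alpha(x,y)=\Big(\frac{|y|}{|x|}\Big)^{\alpha}\exp\Big(-\sum_{i\le l}\frac{y_i}{x_i}-\sum_{i<k}\frac{x_{i+1}}{y_i}\Big).$$
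Whittaker functions are defined by $\Psi_{p_1}(x)=x^{-p_1}$ and $\Psi_{p_1,\dots,p_k}(x)=\int T_{p_k}(x,y)\Psi_{p_1,\dots,p_{k-1}}(y)\,dy$. We put $p=(-a_1,\dots,-a_N)$, and $p'$ is $p$ without its last entry. We use the following facts from [15–17].

**(W1)** The map $H\mapsto\hat H(\lambda)=\int H\Psi_\lambda\,dx$ is an isometry from $L^2(\mathbb R_+^N)$ into $L^2(i\mathbb R^N,s_N)$. Here $s_N(\lambda)=(2\pi i)^{-N}N!^{-1}\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)^{-1}$, and $\overline{\Psi_\lambda}=\Psi_{-\lambda}$.

**(W2)** If all ${\rm Re}(\lambda_i+\nu_j)>0$, then
$$\int e^{-u/x_N}\Psi_\lambda\Psi_\nu\,dx=\int e^{-ux_1}\Psi_{-\lambda}\Psi_{-\nu}\,dx=u^{-\sum_i(\lambda_i+\nu_i)}\prod_{i,j}\Gamma(\lambda_i+\nu_j).$$

**(W3)** For $x,y$ of equal dimension, and when the arguments of $\Gamma$ have positive real part,
$$\int T_\alpha(x,y)\Psi_\lambda(y)\,dy=\Psi_\lambda(x)\prod_i\Gamma(\alpha-\lambda_i),\qquad\int\Psi_\lambda(x)T_\alpha(x,y)\,dx=\Psi_\lambda(y)\prod_i\Gamma(\alpha+\lambda_i).$$

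**(W4)** Geometric RSK maps the first $N$ columns to a triangular pattern. Its $k$th row $x^{(k)}$ starts with the partition function to $(N,k)$. Its density is proportional to
$$\Theta(x^{(N)})\prod_kT_{p_k}(x^{(k)},x^{(k-1)}),\qquad\Theta(x)=e^{-1/x_N}\Psi_{b_1,\dots,b_N}(x).$$
When a further column is inserted, the first $N-1$ rows evolve autonomously. By the intertwining theorem of [15], their last row moves from $x$ to $\tilde x$ with density ${\rm const}\times T_b(\tilde x,x)\Psi_{p'}(\tilde x)/\Psi_{p'}(x)$.

By (W4), $(Y_0,Y_+,Y_-)$ are the first entries of vectors $x^0,x^-\in\mathbb R_+^{N-1}$ and $x^+\in\mathbb R_+^N$ with joint density proportional to
$$\Psi_{p'}(x^-)\,T_b(x^-,x^0)\,T_{-a}(x^+,x^0)\,\Theta(x^+).\tag{12}$$

### B. Exchange relations

We need the usual commutation relations of the kernels $T$, together with their effect on first coordinates.

**Lemma.** *Let $l\in\{k,k-1\}$ and $l\ge1$. Put $c_s=1$ if $l=k$, and $c_s=\Gamma(s)$ otherwise.*

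*(a) For $s=\alpha+\beta>0$, $x\in\mathbb R_+^l$ and $x'\in\mathbb R_+^k$,*
$$\int_{\mathbb R_+^k}T_\alpha(z,x)T_\beta(z,x')\,dz=c_s\int_{\mathbb R_+^l}T_\beta(x,w)T_\alpha(x',w)\,dw .$$
*Under the normalized left integrand, $z_1$ has the law of $(x_1+x_1')/\mathsf g_s$.*

*(b) For $s=\beta-\alpha>0$, $x\in\mathbb R_+^k$ and $x'\in\mathbb R_+^l$,*
$$c_s\int_{\mathbb R_+^l}T_\alpha(x,z)T_\beta(z,x')\,dz=\int_{\mathbb R_+^k}T_\beta(x,z)T_\alpha(z,x')\,dz .$$
*If $z_1$ has its law under the left integrand, then $z_1+x_1\mathsf g_s$ has the law of $z_1$ under the right integrand.*

*Proof.* Every integral factorizes into the one-dimensional integrals $I_s(A,B)=\int_0^\infty\zeta^{-s-1}e^{-A\zeta-B/\zeta}d\zeta$. They satisfy
$$I_s(A,B)=(A/B)^sI_{-s}(A,B),\qquad I_s(0,B)=\Gamma(s)B^{-s},\qquad I_{-s}(A,0)=\Gamma(s)A^{-s}.$$
Below, terms with an index out of range are omitted.

For (a), put $A_i=1/x_i+1/x_i'$ and $B_i=x_i+x_i'$. The two integrals are
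$$|x|^\alpha|x'|^\beta\prod_{i\le k}I_s(A_{i-1},B_i)\qquad\text{and}\qquad|x|^{-\beta}|x'|^{-\alpha}\prod_{i\le l}I_{-s}(A_i,B_{i+1}).$$
Their ratio is $c_s$, because $A_i/B_i=1/(x_ix_i')$ for $i\le l$. The factor $I_s(0,B_1)$ gives the law of $z_1$.

For (b), put $A_i=1/x_i+1/x'_{i-1}$ and $B_i=x_{i+1}+x_i'$. The two integrals are
$$|x|^{-\alpha}|x'|^\beta\prod_{i\le l}I_s(A_i,B_i)\qquad\text{and}\qquad|x|^{-\beta}|x'|^\alpha\prod_{i\le k}I_{-s}(A_i,B_i).$$
Their ratio is $1/c_s$, because $A_{i+1}/B_i=1/(x_{i+1}x_i')$ for $i<k$. The Laplace transforms of $z_1$ on the two sides are $I_{\pm s}(A_1+\lambda,B_1)/I_{\pm s}(A_1,B_1)$, with $A_1=1/x_1$. The second equals $(1+\lambda x_1)^{-s}$ times the first. This is the classical convolution property of generalized inverse Gaussian laws [23]. ∎

We also need a property of $\chi_\pm$. Gauss's summation gives, for imaginary $\sigma,\tau$,
$$\langle\chi_+^\sigma\chi_-^\tau\rangle=\frac{\Gamma(s_++\sigma)\Gamma(s_-+\tau)\Gamma(r-\sigma-\tau)}{\Gamma(s_+)\Gamma(s_-)\Gamma(r)}\cdot\frac{\Gamma(r+s_-)\Gamma(r+s_+)}{\Gamma(r+s_--\sigma)\Gamma(r+s_+-\tau)} .$$
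So the pair $U_\pm=\chi_\pm/\mathsf g_{r+s_\mp}$ has the law of $(\mathsf g_{s_+},\mathsf g_{s_-})/\mathsf g_r$. The sum $\mathsf g_{s_+}+\mathsf g_{s_-}+\mathsf g_r$ has shape $R$ and is independent of these ratios. Hence, in law,
$$\Big(U_+,\;U_-,\;\frac{1+U_++U_-}{\mathsf g_R}\Big)=\frac{(\mathsf g_{s_+},\,\mathsf g_{s_-},\,1)}{\mathsf g_r}.\tag{13}$$

### C. A contour integral

Let $\mathcal Y=x^0_1+\chi_+x_1^++\chi_-x_1^-$, and define
$$H(x^+)=\frac1{\prod_{j<N}\Gamma(b-a_j)}\int\Psi_{p'}(x^-)T_b(x^-,x^0)T_{-a}(x^+,x^0)\,\langle e^{-u\mathcal Y}\rangle_\chi\,dx^-dx^0 .$$
By (W3), $H=\Psi_p$ when $u=0$. By (12) and (W2), the left side of (9) equals $\int H\Theta\,dx\big/\prod_{i,j\le N}\Gamma(b_i-a_j)$.

We claim that, for $z\in\mathbb R_+^N$,
$$\int H(x)T_{b'}(x,z)\,dx=C\int T_{-a'}(z,z'')\,T_b(x,z'')\,\Psi_p(x)e^{-ux_1}\,dx\,dz'',\tag{14}$$
where all vectors have dimension $N$ and $C$ does not depend on $u$ or $z$. Setting $u=0$ and using (W3) then gives
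$$C=\prod_{j\le N}\frac{\Gamma(b'-a_j)}{\Gamma(b-a_j)\Gamma(a_j-a')}.$$

To prove (14), use (W3) to write $\Psi_{p'}(x^-)$ as a constant times $\int T_{-a'}(x^-,y)\Psi_{p'}(y)\,dy$. The left side of (14) is then proportional to the integral of $\langle e^{-u\mathcal Y}\rangle_\chi$ against the positive weight
$$\Psi_{p'}(y)\,T_{-a'}(x^-,y)\,T_b(x^-,x^0)\,T_{-a}(x^+,x^0)\,T_{b'}(x^+,z).$$
We transform this integral in three steps.

1. Apply Lemma (a) to $x^-$, then to $x^+$, then to $x^0$. This introduces $y',z',w\in\mathbb R_+^{N-1}$, and the weight becomes proportional to
$$\Psi_{p'}(y)\,T_b(y,y')T_{b'}(y',w)\,T_{-a}(z,z')T_{-a'}(z',w).$$
The first coordinates are replaced by
$$x_1^-=\frac{y_1+x_1^0}{\mathsf g_{r+s_+}},\qquad x_1^+=\frac{z_1+x_1^0}{\mathsf g_{r+s_-}},\qquad x_1^0=\frac{y_1'+z_1'}{\mathsf g_R}.$$
Thus $\mathcal Y=x_1^0(1+U_++U_-)+U_+z_1+U_-y_1$. By (13), it may be replaced by
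$$\big(y_1'+y_1\mathsf g_{s_-}+z_1'+z_1\mathsf g_{s_+}\big)/\mathsf g_r .$$

2. Apply Lemma (b) to $y'$ and to $z'$. This introduces $y''\in\mathbb R_+^{N-1}$ and $z''\in\mathbb R_+^N$. The weight becomes proportional to
$$\Psi_{p'}(y)\,T_{b'}(y,y'')T_b(y'',w)\,T_{-a'}(z,z'')T_{-a}(z'',w),$$
and $\mathcal Y$ becomes $(y_1''+z_1'')/\mathsf g_r$.

3. Apply Lemma (a) backwards to $w$. This replaces $T_b(y'',w)T_{-a}(z'',w)$ by $T_{-a}(x,y'')T_b(x,z'')$ with $x\in\mathbb R_+^N$, and it replaces $\mathcal Y$ by $x_1$. Integrating over $y$ with (W3), and then over $y''$, produces $\Psi_p(x)$. This proves (14).

We now take Whittaker transforms. Since $\chi_+$ stochastically dominates $\mathsf g_{s_+}$, we have $0\le H(x)\le\Psi_p(x)(1+ux_1)^{-s_+}$. By (W2),
$$\int H^2\,dx\le C\big\langle\mathsf g_{2s_+}^{-2\sum_ja_j}\big\rangle,$$
which is finite under (11). The functions $\Theta$ and $\Psi_pe^{-ux_1}$ are also in $L^2$, by (W2).

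For $\alpha>0$, the kernel $T_\alpha(x,y)$ is bounded by the integrable multiplicative convolution kernel $\prod_i(y_i/x_i)^\alpha e^{-y_i/x_i}$. So it defines a bounded operator on $L^2$. By (W3), this operator and its transpose act on transforms as multiplication by $\prod\Gamma(\alpha\pm\lambda_i)$.

Transforming (14) and using (W2), we obtain
$$\hat H(\lambda)=C\prod_i\frac{u^{\lambda_i-a_i}\,\Gamma(\lambda_i-a')\Gamma(b-\lambda_i)}{\Gamma(b'-\lambda_i)}\prod_{i,j}\Gamma(a_j-\lambda_i).$$
Since $\hat\Theta(-\lambda)=\prod_{i,j\le N}\Gamma(b_i-\lambda_j)$, (W1) gives
$$\big\langle e^{-u(Y_0+\chi_+Y_++\chi_-Y_-)}\big\rangle=\int_{i\mathbb R^N}s_N(\lambda)\prod_{i,j}\Gamma(a_j-\lambda_i)\prod_j\frac{f(\lambda_j)}{f(a_j)}\,d\lambda .\tag{15}$$

### D. The Fredholm determinant

It remains to identify (15) with $D[g_N]$. Write $g=g_N$. For $\varphi\in L^2(\mathcal C_+)$, let $\check\varphi(w)=\int_{\mathcal C_+}\frac{dz}{2\pi i}\frac{\varphi(z)}{z-w}$ for $w$ to the left of $\mathcal C_+$. Define two operators on $L^2(\mathcal C_+)$:
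$$\mathsf M\varphi(z)=g(z)\int_{\mathcal C_-}\frac{dw}{2\pi i}\,S(w-z)\frac{\check\varphi(w)}{g(w)},\qquad\mathsf W\varphi(z)=\varrho(z)\,\check\varphi(z-1),\qquad\varrho(z)=\frac{g(z)}{g(z-1)} .$$
By (10), $\mathsf M$ is a product of two Hilbert–Schmidt operators. Exchanging them shows that $\det(I+\mathsf M)=D[g]$.

The function $\varrho$ is rational and $O(|z|^{1-2N})$. Its poles $a_j+1$ and $b_i$ lie to the right of $\mathcal C_+$. The operator $\mathsf W$ is multiplication by $\varrho$ composed with an exponentially decaying Fourier multiplier, so it is trace class [24, Thm 4.5].

The Cauchy integral reproduces $\varrho(z)\check\varphi(z-1)$, since this function lies in the Hardy space of the left half-plane. Therefore
$$\mathsf W^k\varphi(z)=\varrho(z)\cdots\varrho(z-k+1)\,\check\varphi(z-k).$$
So $\mathsf W$ has spectral radius zero, and $\det(I+\mathsf W)=1$.

Put $h=\check\varphi/g$. Since $S(z+1)=-S(z)$,
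$$\mathsf M(I+\mathsf W)\varphi(z)=g(z)\Big(\int_{\mathcal C_-}-\int_{\mathcal C_--1}\Big)\frac{dw}{2\pi i}\,S(w-z)h(w).$$
The poles between the two lines are $w=z-1$, which contributes $-\mathsf W\varphi(z)$, and $w=a_j$. Let $\alpha_j=\prod_{k\ne j}\Gamma(a_j-a_k)/f(a_j)$ be the residue of $1/g$ at $a_j$. We obtain
$$(I+\mathsf M)(I+\mathsf W)\varphi=\varphi+\sum_j\alpha_j\,g(z)S(a_j-z)\,\check\varphi(a_j).$$
The perturbation has finite rank, so
$$D[g]=\det\Big[\delta_{jk}+\alpha_j\int_{\mathcal C_+}\frac{dz}{2\pi i}\frac{g(z)S(a_j-z)}{z-a_k}\Big]_{j,k=1}^N=\det\Big[\alpha_j\int_{i\mathbb R}\frac{dz}{2\pi i}\frac{g(z)S(a_j-z)}{z-a_k}\Big]_{j,k=1}^N .$$
For the second equality, note that $g$ vanishes at each $a_k$. A pole is therefore crossed only when $j=k$, and its residue is $-1/\alpha_j$.

Now apply Andréief's identity. The two Cauchy determinants and the reflection formula give
$$\det[S(a_j-\lambda_i)]\,\det\Big[\frac1{\lambda_i-a_k}\Big]=\frac{\prod_{i,j}\Gamma(\lambda_i-a_j)\Gamma(a_j-\lambda_i)}{\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)\Gamma(a_i-a_j)} .$$
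The result is exactly (15). This proves the Proposition.

## IV. The continuum directed polymer

### A. Weak-noise limit: proof of Result 4

Take $a_j=-A$ for $j<N$ and $b_i=A$ for $i\le N$, where $A^2=2(N-1)/t$. Keep $a<b$ fixed, and replace $u$ by $ue^{(2N-1)\psi(A)}$, with $\psi$ the digamma function. We let $N\to\infty$ on both sides of (9).

**The partition functions.** Rotate the lattice by $180^\circ$. The special row and column then lie along the axes, and all paths end at one point $e$. Put $\ell=A-\frac12$ and write the bulk weights as $\omega/2\ell$. Then $\langle\omega\rangle=1$ and ${\rm Var}\,\omega=1/(2A-2)$.

Let $G_N(i,j)$ be $A/2$ times the expectation of $\prod\omega$ along a simple directed walk from $(i,j)$, restricted to walks that reach $e$. Counting sites gives
$$\ell^{2N-1}(Y_0,Y_+,Y_-)=\frac1A\Big(\ell\,G_N(1,1),\ \sum_iW_i^+G_N(i,1),\ \sum_jW_j^-G_N(1,j)\Big).$$
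Here $W_i^\pm$ is $\ell^i$ times the product of the first $i$ weights on the corresponding axis.

The increments of $\ln W^+$ and $\ln W^-$ have means $a/A$ and $-b/A$ and variance $1/A$, up to $O(A^{-2})$. By Donsker's theorem, these products converge to $e^{B(y)+ay}$ on $y>0$ and to $e^{B(y)+by}$ on $y<0$. We couple them so that the convergence is almost sure and locally uniform, and condition on them.

Assign to the site $(i,j)$ the time $(i+j)/A^2$ and the position $(i-j)/A$. Expand $G_N$ in the variables $2(\omega-1)/A$, as in [25]. Their variance is asymptotic to the area $2/A^3$ of a cell, and their normalized fourth moments are bounded.

The $k$th kernel is $(A/2)^{k+1}$ times a product of random walk transition probabilities. When the starting point converges, the local limit theorem shows that this kernel converges almost everywhere to the $k$th chaos kernel of $\mathcal Z(0,y;t,0)$.

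To obtain convergence in $L^2$, bound one copy of each $l$-step transition probability by $C(l+1)^{-1/2}$ and sum the other copy over positions. The squared norm is then at most $C^{k+1}/\Gamma(\frac{k+1}2)$. The same bound shows that nearly coinciding times and large positions contribute negligibly.

Polynomial chaos expansions in such variables converge jointly in law when their kernels converge in $L^2$ with uniformly small tails in $k$ [26, Thm 2.3]. This applies to the three quantities above with the sums truncated at $|y|\le L$. The truncation is removed in $L^1$, because $\langle W_i^\pm\rangle\le e^{Ci/A}$ and $\langle G_N\rangle\le Ce^{-cy^2}$.

Finally, $\psi(A)=\ln\ell+1/(24A^2)+O(A^{-3})$. Hence $e^{(2N-1)\psi(A)}(Y_0,Y_+,Y_-)\to(Z_0,Z_+,Z_-)$ in law.

**The determinant.** Fix $c,\delta$ with $a<c-\delta<c+\delta<b$. Deform the two lines in (9) into
$$\mathcal C_\pm=\{c(1-|s|)_+\pm\delta+is:\ s\in\mathbb R\}.$$
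We move them alternately in small steps, keeping their distance in $[\delta,1)$ and their intersections with the real axis fixed. No pole is crossed. The bound (10) persists with exponent at least $3$, so $D$ is unchanged.

Up to a constant factor, which does not affect $D$, $g_N$ equals $e^{-tz^3/6}g(z)E_N(z)E'_N(z)$. Here $g$ is as in (8) and
$$E_N(z)=\Big(e^{2\psi(A)z}\frac{\Gamma(A-z)}{\Gamma(A+z)}\Big)^{N-1},\qquad E_N'(z)=e^{\psi(A)z}\frac{\Gamma(A-z)}{\Gamma(A)} .$$
Locally uniformly, $E_N\to e^{tz^3/6}$ and $E_N'\to1$.

For domination, we use ${\rm Re}\,\psi(x+is)-\psi(x)\ge\frac12\ln(1+s^2/x^2)$. Integrating over $x\in[A-\delta,A+\delta]$ gives
$$|E_N(\pm\delta+is)|^{\pm1}\le C\big(1+s^2/(A+\delta)^2\big)^{-(N-1)\delta}.$$
For every fixed $k$ and all large $N$, this is at most $C_k(1+|s|)^{-k}$.

Next, $\psi(\zeta)=\ln\zeta+O(1/|\zeta|)$ gives
$$|E_N'(z)/E_N'(w)|\le C(1+|w|)^Ce^{2|{\rm Im}(z-w)|}.$$
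The exponential is absorbed by $S(w-z)$. The remaining Gamma factors grow at most polynomially. Thus $|S(w-z)g_N(z)/g_N(w)|\le C(1+|z|)^{-2}(1+|w|)^{-2}$ uniformly in large $N$. Hadamard's inequality and dominated convergence give (8).

### B. Stationary limit: proof of Result 1

Take $s_+=m$, $s_-=n$, $a=v$ and $r<1/4$. Move $\mathcal C_-$ across $a$, where $1/g$ has a simple pole with residue
$$\alpha_r=u^{-a}e^{-ta^3/6}\,\frac{\Gamma(r+n)}{\Gamma(r)\Gamma(m)}.$$
Terms with two variables equal to $a$ vanish. So $D$ becomes $D'+\alpha_rD_a'$, where primes refer to the new contour.

Then move $\mathcal C_+$ across $a$. As $g(a)=0$, only the entry $J(a,a)$ changes, and it increases by $1/\alpha_r$. The term $D'$ cancels. We obtain $D[g]=\alpha_rD_a[g]$, where the minor is computed with both contours crossing the real axis in $(a-1,a)$.

By (7) and Gauss's summation, (8) now reads
$$\big\langle e^{-uZ_0}P_+^mP_-^n\,{}_2F_1(m,n;R;P_+P_-)\big\rangle=\frac{\Gamma(R)\,u^{-a}e^{-ta^3/6}}{\Gamma(r+m)\Gamma(m)}\,D_a[g].$$

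Let $r\downarrow0$. On the left, the quantity being averaged is at most $C(1+\ln(1+1/uZ_+))$, which is integrable by (1). On the right,
$$g(v+z)\to-u^ve^{tv^3/6}\,\frac{\Gamma(m)}{\Gamma(n)}\,g_{m,n}(z),$$
with uniform Gaussian decay of $g^{\pm1}$ on $\mathcal C_\pm$. A first minor is homogeneous of degree one in $g$, and (2) follows.

### C. Inversion: proof of Result 2

Euler's integral for ${}_2F_1$, with integration variable $\beta/P_-$, gives
$$\Phi_{m,n}=\int_0^{P_-}\frac{\alpha^{m-1}\beta^{n-1}\,d\beta}{1-\beta+uZ_+},\qquad\text{where }\ (1-\alpha)(1-\beta)=u(\alpha Z_++\beta Z_-).\tag{16}$$
The difference $\Delta$ inserts the factor $(1-\alpha)(1-\beta)$ in this integral.

At fixed $\beta$, change variables from $u$ to $\alpha\in(0,1)$. Then
$$u=\frac\Lambda Z,\qquad\frac{|du|}u=\frac{(1-\beta+uZ_+)\,d\alpha}{(1-\alpha)(1-\beta)} .$$
So, for any bounded $\phi$,
$$\int_0^\infty\phi(u)\,\Delta\Phi_{m,n}\,\frac{du}u=\int_0^1\!\!\int_0^1\alpha^{m-1}\beta^{n-1}\phi(\Lambda/Z)\,d\alpha\,d\beta .$$
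Taking $\phi(u)=u^{i\kappa}e^{-uZ_0}$ and averaging gives (3).

The expression under the limit in (4) is the integral of $L_\kappa$ against two Beta densities that concentrate at $\alpha$ and $\beta$. Since $L_\kappa$ is bounded and continuous, (4) follows.

Finally, fix the ratio $\alpha/\beta=\varpi$ and put $Y=\varpi Z_++Z_-$. Then $L_\kappa=\langle(\lambda/Y)^{i\kappa}e^{-\lambda Z_0/Y}\rangle$, where $\lambda=(1-\alpha)(1-\beta)/\beta$ ranges over $(0,\infty)$. This determines the law of $(Z_0,\varpi Z_++Z_-)$ for every $\varpi>0$. It therefore determines the joint Laplace transform of $(Z_0,Z_+,Z_-)$.

### D. Large-time limit: proof of Result 3

By reflection we may take $y\ge0$. Put
$$\gamma=(t/2)^{1/3},\qquad\epsilon=1/\gamma,\qquad K_-=(\ln\gamma)^{3/5},\qquad K_+=(\ln\gamma)^{4/5}.$$
Then $v=\epsilon y$ and $(2t^2)^{1/3}=2\gamma^2$. Constants may depend on $y,m,n$. We write $\rho_\pm$ for the positive and negative parts of $\rho$.

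Consider the functions
$$h(\zeta)=e^{\theta\zeta^3/3+\eta\zeta^2-\rho\zeta}\,\Pi_{m,n}(\epsilon'\zeta),\qquad|\theta-1|\le\epsilon,\quad-\epsilon\le\eta\le y+1,\quad0\le\epsilon'\le\epsilon .$$
Let $X[h]=-D_0[h]$, computed with $S_\gamma(\zeta)=\epsilon S(\epsilon\zeta)$ in place of $S$. The substitution $z=\epsilon\zeta$ identifies two special cases.

- For $(\theta,\eta,\epsilon')=(1,y,\epsilon)$ we write $X_{m,n}(\rho)$. It equals $\epsilon\,\Xi_{m,n}(u)$ with $u=e^{-\gamma(\rho+y^2)}$.
- For $\epsilon'=0$ we write $X(\rho,\eta,\theta)$. It equals $\epsilon\,\Xi_{1,1}(u)$ for length $\theta t$, drift $\epsilon\eta/\theta$ and $u=e^{-\gamma(\rho+\eta^2/\theta)}$.

We may move $\mathcal C_+$ to the right of the origin, provided we add the residue terms $h'(0)$, $-1/\omega$ and $-S_\gamma(\omega)$ to $J(0,0)$, $J(0,\omega)$ and $J(\omega,0)$ respectively. Expand
$$\ln\Pi_{m,n}(z)=\sum_kA_kz^k,\qquad A_k=\frac1k\Big((-1)^{k-1}\sum_{j<m}j^{-k}+\sum_{j<n}j^{-k}\Big).$$
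Note that $\Delta A_k=0$ for every $k$.

**Three estimates.**

(i) *For $-K_--1\le\rho\le K_++1$, $X[h]$ and its derivatives of order at most five in $(\rho,\eta,\theta,\epsilon')$ are bounded by $\exp(C+C|\rho|+C\rho_-^{3/2})$. This bound is $\gamma^{o(1)}$.*

Use the vertical lines ${\rm Re}\,\zeta=-\max(\eta,0)\pm\delta$. Take $\delta=1/(1+\rho_-)$ or half of that, chosen so that both lines are at distance at least $\delta/4$ from the origin. On them, $h^{\pm1}$ has Gaussian decay $e^{-c\delta({\rm Im}\,\zeta)^2}$, and
$$\|h\|_{L^2(\mathcal C_+)}\,\|1/h\|_{L^2(\mathcal C_-)}\le Ce^{-2\rho\delta}\delta^{-1/2}\le C\delta^{-1/2}.$$
Factor $J(\omega,\omega')/h(\omega)$ through the kernels $S_\gamma(\omega-\zeta)/h(\omega)$ and $h(\zeta)/(\zeta-\omega')$. Their Hilbert–Schmidt norms show that its trace norm is at most $C\delta^{-3/2}$.

The minor is the determinant of this block plus the identity, bordered by one row and one column. The border has norm at most $e^{C(1+|\rho|)}$, a factor that can be pulled out by linearity. Derivatives insert only polynomial factors. The claim follows from $|\det(I+\mathsf A)|\le e^{\|\mathsf A\|_1}$ and Cauchy's estimates for this entire function of $\mathsf A$.

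(ii) *For $\rho$ larger than a constant, $X[h]=\rho-\epsilon'A_1+O(e^{-c\rho\min(\sqrt\rho,\gamma)})$.*

Use the lines ${\rm Re}\,\zeta=\pm\delta$ with $\delta=\min(\sqrt\rho,\gamma/4)$. The $L^1$ norms of $h^{\pm1}$ are then $O(e^{-\rho\delta/2})$. By Hadamard's inequality, all terms are within the stated error except $-h'(0)=\rho-\epsilon'A_1$.

(iii) *For $\rho\le0$, both $X_{m,n}(\rho)$ and $X(\rho,\eta,\theta)$ lie between $0$ and $Ce^{-c\rho^2}+e^{-\gamma|\rho|/2}$.*

By (16), $0\le\Phi_{m,n}\le\Phi_{1,1}\le\ln(1+1/uZ)$. The claim then follows from (2) and (1).

**Expansion of the moments.** By (3), $M_{m,n}(0)=\gamma^2\int\Delta X_{m,n}(\rho)\,d\rho$. By (ii) and (iii), the region outside $[-K_-,K_+]$ contributes less than any power of $\epsilon$.

Inside that interval, compare two functions of $\epsilon'$. The first is $X[h]$ at $(\theta,\eta)=(1,y)$. The second is $X(\rho-\epsilon'A_1,\;y+\epsilon'^2A_2,\;1+3\epsilon'^3A_3)$. Their Taylor polynomials at $0$ agree through order three. At order four they differ by $A_4$ times a quantity independent of $m$ and $n$, and $\Delta$ removes this term. So, by (i),
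$$\Delta X_{m,n}(\rho)=\Delta X(\rho-\epsilon A_1,\;y+\epsilon^2A_2,\;1+3\epsilon^3A_3)+O(\epsilon^{5-o(1)}).$$

Define $V(\eta,\theta)=\int_{-K_-}^{K_+}(X(\rho,\eta,\theta)-\rho_+)\,d\rho$. By (ii) and (iii), up to errors smaller than any power of $\epsilon$,
$$\int_{-K_-}^{K_+}X(\rho-\epsilon A_1,\eta,\theta)\,d\rho=V(\eta,\theta)+\tfrac12(K_+-\epsilon A_1)^2 .$$
We have $\Delta(A_1^2/2)=1/(mn)$ and $\Delta(A_2^2/2)=-1/(4m^2n^2)$. Expanding $V$ with the help of (i) gives
$$M_{m,n}(0)=\frac1{mn}-\frac{\epsilon^2\,\partial_\eta^2V(y,1)}{4m^2n^2}+O(\epsilon^{3-o(1)}).\tag{17}$$
In particular $M_{1,1}(0)\to1$. Since $\Lambda\ge(1-\alpha)(1-\beta)$, it follows that $q\to0$ in probability, for each fixed $y\ge0$.

**Identification of the coefficient.** For drift $\epsilon\eta$, the variable $\epsilon\ln Z-\eta^2$ is the rescaled stationary KPZ height at position $2\gamma^2\eta$. By [3], it converges in law to a centered Baik–Rains variable $\mathfrak h_\eta$. With $g_\infty(\eta)=\langle\mathfrak h_\eta^2\rangle$, the function $f_{\rm KPZ}$ is $g_\infty''/4$ [6].

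We have $|\Phi_{1,1}-(-\ln uZ)_+|\le1$. Moreover $uZ_0\le q$ on the event $uZ\le1$. Together with (1) and $q\to0$, these facts give
$$X(\rho,\eta,1)\to\langle(\rho-\mathfrak h_\eta)_+\rangle .$$

For $\eta\in[y,y+1]$ and $\rho\in[-K_-,K_+]$, the three estimates give $|X-\rho_+|\le Ce^{-c\rho_-^2-c\rho_+^{3/2}}$. By dominated convergence, $V(\eta,1)\to g_\infty(\eta)/2$.

Now interpolate between this bound and the bound (i) on $\partial_\eta^4X$, using the Landau–Kolmogorov inequality on $[y,y+1]$. This gives $|\partial_\eta^jX|\le Ce^{-c|\rho|^{3/2}}$ for $j=1,2,3$. So $V(\cdot,1)$ is bounded in $C^3([y,y+1])$, and Arzelà–Ascoli gives $\partial_\eta^2V(y,1)\to2f_{\rm KPZ}(y)$.

Equation (17) now says that
$$\int_0^1\!\!\int_0^1\alpha^{m-1}\beta^{n-1}\,2\gamma^2(1-L_0)\,d\alpha\,d\beta\;\longrightarrow\;\frac{f_{\rm KPZ}(y)}{m^2n^2}=f_{\rm KPZ}(y)\int_0^1\!\!\int_0^1\alpha^{m-1}\beta^{n-1}\ln\alpha\ln\beta\,d\alpha\,d\beta .$$
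The positive measures $2\gamma^2(1-L_0)\,d\alpha\,d\beta$ therefore converge weakly on $[0,1]^2$. Their densities are nonincreasing in each variable, and the limiting density is continuous in the interior. So the densities converge pointwise, which is (5).

For (6), take $\alpha=\beta=e^{-\vartheta}$, so that $\Lambda=\lambda=2\cosh\vartheta-2$. Integrating the identity $\int_0^\infty e^{-x\cosh\vartheta}K_0(x)\,dx=\vartheta/\sinh\vartheta$ with respect to $\lambda$ gives
$$\vartheta^2=\int_0^\infty(1-e^{-\lambda q})\,2e^{-2q}K_0(2q)\,\frac{dq}q .$$
The Laplace transform of the monotone function $s\mapsto\mathbb P(q>s)$ is $\langle1-e^{-\lambda q}\rangle/\lambda$. The continuity theorem for Laplace transforms then gives (6).

## V. Summary and outlook

We obtained the joint law of the quenched midpoint density, the quenched cumulative distribution function and the free energy of the stationary continuum DP, for every length. In the scaling limit, the law of the density factorizes into $f_{\rm KPZ}$ and an explicit measure involving $K_0$. The finite-time formulas rest on the identity (14), in which a random linear combination of adjacent partition functions undoes the insertion of one row and one column.

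All results concern a single observation point. The joint law of the density at two points is not reached by this argument. Neither is the quenched midpoint law for a polymer with both ends fixed at finite distance.
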